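\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}

\title[Minimal self-joinings of Arnol'd flows]{A short proof of the minimal
self-joining property for Arnol'd flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhai proved that Arnol'd flows over almost every rotation have the minimal
self-joining property. We give a short proof, valid for every rotation of Roth
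type. It combines mixing with an average over return times, and it uses no form
of Ratner's property.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Joinings were introduced by Furstenberg \cite{Fu} to describe what two
measure-preserving systems have in common.

\begin{DEF}
A \textit{joining} of two probability-preserving flows \((X,(T_t),\mu)\) and
\((Y,(S_t),\nu)\) is a measure on \(X\times Y\) that has marginals \(\mu\) and
\(\nu\) and is invariant under every \(T_t\times S_t\).
\end{DEF}

The joinings of a system with itself encode its centralizer and its factors.
Rudolph \cite{Ru} singled out the systems that have as few of them as possible.
For flows, the definition reads as follows.

\begin{DEF}\label{def:msj2}
A flow has the \textit{2-fold minimal self-joining property} if each of its
ergodic self-joinings is either \(\mu\otimes\mu\) or the image of \(\mu\) under
\(z\mapsto(z,T_uz)\) for some \(u\in\R\).
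\end{DEF}

Chacon's transformation \cite{JRS} and mixing systems of rank one
\cite{Ki,Ry1} have minimal self-joinings. For parabolic flows, the usual way to
control joinings is through the slow divergence of nearby orbits, discovered by
Ratner \cite{Ra} for horocycle flows. Fr\k{a}czek and Lema\'nczyk \cite{FL} used
it to obtain minimal self-joinings for some special flows over rotations of
bounded type.

Arnol'd flows \cite{Ar} arise from area-preserving flows on the torus with a
saddle loop. They are the special flows over an irrational rotation
\(x\mapsto x+\alpha\) of \(\T=\R/\Z\) under a roof function
\begin{equation}\label{eq:roof}
\begin{gathered}
f(x)=-A_-\log x-A_+\log(1-x)+g(x)\qquad(0<x<1),\\
A_->A_+\geq0,\qquad g\in C^2(\T),\qquad \inf f>0.
\end{gathered}
\end{equation}
Their mixing is due to Sinai and Khanin \cite{SK} and Kochergin \cite{Ko}. For
almost every \(\alpha\), Fayad and Kanigowski \cite{FK} proved a switchable form
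of Ratner's property, which implies that ergodic self-joinings other than the
product are finite extensions. Zhai \cite{Zh} analyzed these finite extensions,
using estimates from \cite{FK,KLU}, and proved the minimal self-joining property
for an explicit set of \(\alpha\) of full measure. We prove the following form
of Zhai's theorem, in which \(q_n\) are the denominators of \(\alpha\).

\begin{THM}\label{Main}
Suppose that \(\alpha\) is of Roth type, that is,
\begin{equation}\label{eq:roth}
\lim_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}=1,
\end{equation}
and let \(f\) be as in \eqref{eq:roof}. Then the Arnol'd flow has the minimal
self-joining property of all orders.
\end{THM}

\begin{COR}\label{cor}
Such a flow is prime, and its centralizer consists of its own time maps.
\end{COR}

Almost every \(\alpha\) satisfies \eqref{eq:roth} \cite{Kh}. The set in
\cite{Zh} is defined by three conditions. One of them is
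\(q_{n+1}<Cq_n\log^{3/2}q_n\), which implies \eqref{eq:roth}, so
Theorem~\ref{Main} contains Zhai's theorem. The other two are not needed here.
In particular, rotations of bounded type, which \cite{Zh} excludes, are allowed.

Here is the idea. Take a generic pair \((z,w)\) for an ergodic self-joining,
with base points \(x\) and \(y\) on different orbits of the rotation. Suppose
that \(N\alpha\) is close to an integer. After the time \(f^{(N)}(x)\), where
\(f^{(N)}\) is the Birkhoff sum, the pair is close to \((z,T_\Delta w)\) with
\(\Delta=f^{(N)}(x)-f^{(N)}(y)\). Hence the joining does not notice a shift by
\(\Delta\) in its second coordinate alone. We find arbitrarily many times \(N\)
whose shifts are far from one another. By mixing, the average over these shifts
makes the second coordinate independent of the first. The argument treats graph
joinings, finite extensions and all other joinings at once.

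Several ingredients have earlier sources. Averaging one coordinate of a joining
over many shifts, in the manner of Blum and Hanson \cite{BH}, is a standard
device for mixing systems of rank one; see \cite{Ki,Ry1}. The study of
\(\Delta\) for distant points at multiples of \(q_n\), by first moving one point
along its orbit, comes from \cite{Zh}, where it is traced to \cite{FL}.
Truncating \(f\) in order to apply the Denjoy--Koksma inequality is classical,
as is deducing mixing from the stretching of Birkhoff sums \cite{SK,Ko}. The
arithmetic step in Proposition~\ref{spread} is a variant of a known criterion
for \(\beta\in\Z\alpha\) in terms of \(\|q_n\beta\|\); see \cite{KL}.

We use none of the results of \cite{Zh,FK,KLU}, and we include the short proof
of mixing. Apart from textbook facts, we quote only Ryzhikov's general passage
from order two to all orders, which \cite{Zh} also quotes.

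\medskip
\noindent\textbf{Relevant Questions:} Our proof uses \eqref{eq:roth} to make the
shifts much smaller than the inverse of the return distance. We do not know
whether the theorem holds for every irrational \(\alpha\). It would also be
interesting to treat interval exchanges, where return times with this separation
of scales are harder to find.

\medskip
\noindent\textbf{Outline of Paper:} Section~\ref{sec:joinings} recalls the
reduction to order two. Section~\ref{sec:flows} fixes notation and gives two
rough bounds. In Section~\ref{sec:shear} we compare \(f\) with a sawtooth
function, which yields both mixing and the required return times.
Section~\ref{sec:general} contains the averaging argument and the proof of
Theorem~\ref{Main}.

\section{\textbf{Self-Joining}}\label{sec:joinings}

A \(k\)-fold self-joining of a flow \((X,(T_t),\mu)\) is a measure on \(X^k\)
that is invariant under the diagonal flow and has all marginals equal to
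\(\mu\). It is \textit{off-diagonal} if it is the image of \(\mu\) under a map
\(z\mapsto(T_{u_1}z,\dots,T_{u_k}z)\).

\begin{DEF}
A flow has the \textit{minimal self-joining property} (of all orders) if, for
every \(k\), each ergodic \(k\)-fold self-joining is a product of off-diagonal
measures over the blocks of a partition of \(\{1,\dots,k\}\).
\end{DEF}

\begin{PROP}[Ryzhikov \cite{Ry2}; see also \cite{RT}]\label{ryzhikov}
A mixing flow with the 2-fold minimal self-joining property has the minimal
self-joining property of all orders.
\end{PROP}

\section{\textbf{Special flows with singularities}}\label{sec:flows}

Let \(\lambda\) be Lebesgue measure on \(\T\), and let \(\|x\|\) be the distance
from \(x\) to \(\Z\). For a function \(h\) on \(\T\), put
\(h^{(m)}(x)=\sum_{0\leq k<m}h(x+k\alpha)\) if \(m\geq0\), and
\(h^{(m)}(x)=-h^{(-m)}(x+m\alpha)\) if \(m<0\).

\medskip
\noindent\textbf{Assumptions on the base rotation.}
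Let \(a_n\) be the partial quotients of \(\alpha\) and \(p_n/q_n\) its
convergents. Both \((p_n)\) and \((q_n)\) satisfy the recurrence
\(v_{n+1}=a_{n+1}v_n+v_{n-1}\). Moreover \(p_nq_{n+1}-p_{n+1}q_n=\pm1\) and
\(|q_n\alpha-p_n|<1/q_{n+1}\) \cite{Kh}. The Denjoy--Koksma inequality \cite{He}
states that
\[
\Big|h^{(q_n)}(x)-q_n\int h\,d\lambda\Big|\leq\Var h
\]
for every \(x\) and every \(h\) of bounded variation on \(\T\). Every integer
\(m\geq0\) is a sum \(\sum b_nq_n\) with \(0\leq b_n\leq a_{n+1}\). Therefore
\begin{equation}\label{eq:koksma}
\Big|h^{(m)}(x)-m\int h\,d\lambda\Big|\leq D(m)\Var h,
\qquad\text{where } D(m)=\sum_{q_n\leq m}a_{n+1}.
\end{equation}
We assume \eqref{eq:roth} throughout. It gives \(a_{n+1}=q_n^{o(1)}\), and hence
\(D(m)=m^{o(1)}\).

\medskip
\noindent\textbf{Assumptions on the roof function.}
Let \(f\) be as in \eqref{eq:roof}, and put \(A=A_--A_+>0\) and \(a=\inf f\).
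Rescaling time does not change the joinings, so we assume
\(\int f\,d\lambda=1\). We set \(f(0)=1\). On each side of \(0\), the function
\(f\) is either monotone or of class \(C^1\) up to the endpoint. From this and
\eqref{eq:roof} we get, for some \(\kappa>0\) and all \(H\geq1\),
\begin{equation}\label{eq:trunc}
\Var\min(f,H)=O(H),\qquad \lambda\{f>H\}=O(e^{-\kappa H}).
\end{equation}

The special flow \((T_t)\) acts on \(X=\{(x,s):0\leq s<f(x)\}\). It preserves
the area \(\mu\), and it is ergodic. We write \([x,t]=T_t(x,0)\) for
\(x\in\T\) and \(t\in\R\). Then \([x,s]=(x,s)\) for \(0\leq s<f(x)\), and
\begin{equation}\label{eq:ident}
[x,t]=[x+m\alpha,\,t-f^{(m)}(x)]\qquad(m\in\Z).
\end{equation}

\begin{LEM}\label{typical}
Put \(P(M)=D(M)\log^3M\), so that \(P(M)=M^{o(1)}\). For almost every \(x\), all
sufficiently large \(M\) satisfy
\[
f(x+k\alpha)\leq\log^2M\quad\text{and}\quad|f^{(k)}(x)-k|\leq P(M)
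\qquad(0\leq k\leq M).
\]
\end{LEM}

\begin{proof}
By \eqref{eq:trunc} and the Borel--Cantelli lemma, \(f(x+k\alpha)=O(\log k)\) as
\(k\to\infty\), for almost every \(x\). This gives the first bound. It allows us
to replace \(f\) in the second by \(\min(f,\log^2M)\), which has variation
\(O(\log^2M)\) and integral \(1-o(1/M)\). Now apply \eqref{eq:koksma}.
\end{proof}

Let \(\F\) be the space of real Lipschitz functions on \(\T\times\R\) with
compact support in \(\{(x,s):x\neq0,\ 0<s<f(x)\}\). It is dense in \(L^2(\mu)\).
For \(\psi\in\F\) we write \(\psi[x,t]\) for the value of \(\psi\) at the point
\([x,t]\in X\). This is Lipschitz in \(t\), uniformly in \(x\). Its dependence
on \(x\) is controlled by the next lemma. From now on, implied constants may
depend on the test functions and on other data that have been fixed.

\begin{LEM}\label{variation}
Let \(\psi\in\F\) and \(H\geq1\). The map \(x\mapsto\psi[x,\cdot\,]\) from
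\(\T\) to \(C([-H,H])\) has variation \(O(H^3)\). Consequently, the function
\[
\omega(x)=\sup_{|t|\leq H}\big|\psi[x+\delta,t]-\psi[x,t]\big|
\]
satisfies \(\int\omega\,d\lambda=O(H^3\|\delta\|)\) and \(\Var\omega=O(H^3)\).
\end{LEM}

\begin{proof}
We may assume that \(\psi\) is supported in \(\T\times[0,H]\). By
\eqref{eq:ident},
\[
\psi[x,t]=\sum_{m\in\Z}\psi\big(x+m\alpha,\,t-f^{(m)}(x)\big).
\]
Let \(|t|\leq H\). A term vanishes if \(|f^{(m)}(x)|>2H\). So we may restrict
the sum to \(|m|\leq2H/a\). We may also replace \(f\) by \(\min(f,3H)\), because
any Birkhoff sum that this changes has modulus at least \(3H\) both before and
after. There are now \(O(H)\) terms, and each has variation \(O(H^2)\) by
\eqref{eq:trunc}. For the last assertion, \(\Var\omega\) is at most twice the
variation of the map. Also \(\omega(x)\) is at most its variation on the arc
from \(x\) to \(x+\delta\), which we integrate over \(x\).
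\end{proof}

\section{\textbf{Shearing of the special flow}}\label{sec:shear}

\subsection{Divergence of Birkhoff sums}
For a given \(\beta\in\T\), write
\[
\Delta_N(x)=f^{(N)}(x)-f^{(N)}(x+\beta).
\]
This section proves the two facts that the averaging argument needs. The first
is known \cite{SK,Ko}.

\begin{PROP}\label{mixing}
The flow \((T_t)\) is mixing.
\end{PROP}

\begin{PROP}\label{spread}
Let \(\beta\in\T\setminus\Z\alpha\) and \(L\geq2\). There exist
\(\gamma\in(0,1)\) and a sequence of \(L\)-tuples of positive integers
\(N_1<\dots<N_L\), with \(N_L\to\infty\), along which
\begin{enumerate}
\item \(\|N_i\alpha\|\leq N_L^{-\gamma}\) for every \(i\);
\item \(|\Delta_{N_i}-\Delta_{N_j}|\to\infty\) in measure whenever \(i\neq j\).
\end{enumerate}
\end{PROP}

Both come from one observation. At scale \(\tau\), the roof shears like
\(A\log(1/\tau)\) times the sawtooth function \(\sigma(x)=\frac12-\{x\}\). The
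Birkhoff sums of \(\sigma\) are explicit: for \(m\geq0\),
\begin{equation}\label{eq:saw}
\sigma^{(m)}(x)-\sigma^{(m)}(x+\delta)\in m\delta+\Z,
\end{equation}
and this difference equals \(m\delta\) outside a set of measure at most
\(m|\delta|\).

\subsection{Step 1: nearby points}

\begin{LEM}\label{sawtooth}
Let \(0<\tau<1/2\) and \(F=f-A\log(1/\tau)\,\sigma\). For \(m\geq0\) and real
\(\delta\neq0\),
\[
\big\|F^{(m)}(\cdot+\delta)-F^{(m)}\big\|_{L^1}
\leq C|\delta|\Big(\frac{D(m)}{\tau}+m+m\log^+\frac{\tau}{|\delta|}\Big),
\]
where \(C\) depends only on \(f\).
\end{LEM}

\begin{proof}
On \((0,1)\), write \(F=G+E\) with
\begin{align*}
G(x)&=-A_-\log\max(x,\tau)-A_+\log\max(1-x,\tau)+g(x)-A\log(1/\tau)\sigma(x),\\
E(x)&=\int_0^\tau\big(A_-\mathbf 1_{(0,u)}(x)+A_+\mathbf 1_{(1-u,1)}(x)\big)
\frac{du}{u}.
\end{align*}
The sawtooth term cancels the jump at \(0\), so \(G\) extends to a Lipschitz
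function on \(\T\). Thus \(G'\) has mean zero, and it has variation
\(O(1/\tau)\). By \eqref{eq:koksma}, \(G^{(m)}\) has Lipschitz constant
\(O(D(m)/\tau)\). This accounts for the first term.

Translation by \(\delta\) changes the indicator of an arc of length \(u\) by at
most \(2\min(u,|\delta|)\) in \(L^1\). Hence
\[
\|E(\cdot+\delta)-E\|_{L^1}\leq C\int_0^\tau\min(u,|\delta|)\frac{du}{u}
\leq C|\delta|\Big(1+\log^+\frac{\tau}{|\delta|}\Big).
\]
Summing \(m\) translates gives the other two terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mixing}]
Let \(\psi\in\F\) have mean zero, and put
\begin{equation}\label{eq:corr}
c(t)=\int_X\psi\cdot\psi\circ T_t\,d\mu=\iint\psi(x,s)\,\psi[x,s+t]\,ds\,dx.
\end{equation}
It suffices to show that \(c(t)\to0\) as \(t\to+\infty\). Fix \(u>0\), and set
\[
N=\lfloor t\rfloor,\qquad\tau=\frac{D(N)}{N},\qquad
\delta=\frac{u}{AN\log(1/\tau)}.
\]
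Then \(N\delta=O(1/\log N)\) and \(\tau/\delta=N^{o(1)}\), so the bound in
Lemma~\ref{sawtooth} with \(m=N\) tends to zero. Together with the remark after
\eqref{eq:saw}, this shows that \(f^{(N)}(x+\delta)-f^{(N)}(x)\to-u\) in
measure. For bounded \(s\), and for \(x\) outside a set of measure \(o(1)\), we
get
\begin{align*}
\psi[x+\delta,s+t]
&=\psi[x+N\alpha+\delta,\,s+t+u-f^{(N)}(x)]+o(1)\\
&=\psi[x+N\alpha,\,s+t+u-f^{(N)}(x)]+o(1)\\
&=\psi[x,s+t+u]+o(1).
\end{align*}
The first and last lines use \eqref{eq:ident}. The middle line uses
Lemmas~\ref{typical} and~\ref{variation} with \(H=2P(N)\), for which
\(H^3\delta\to0\). Multiply by \(\psi(x+\delta,s)=\psi(x,s)+o(1)\) and
integrate. This gives \(c(t)-c(t+u)\to0\). Averaging over \(u\in[0,U]\), by
dominated convergence we obtain
\[
\limsup_{t\to+\infty}|c(t)|\leq\|\psi\|_{L^2}
\Big\|\frac1U\int_0^U\psi\circ T_u\,du\Big\|_{L^2}.
\]
The right side tends to zero as \(U\to\infty\), by the mean ergodic theorem.
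\end{proof}

\subsection{Step 2: points at an arbitrary distance}

\begin{LEM}\label{far}
Let \(N=\ell q_n\), where \(n\to\infty\) along a subsequence and the integers
\(\ell=\ell(n)\geq1\) satisfy \(\ell=O(a_{n+1})\) and
\(\ell\|q_n\beta\|=O(1)\). Then, outside a set of measure \(o(1)\),
\[
|\Delta_N|\geq\big(\|N\beta\|-o(1)\big)A\log q_n .
\]
If \(\ell=1\), then also \(|\Delta_N|\leq5A\log q_n\) outside such a set.
\end{LEM}

\begin{proof}
Choose \(0\leq j<q_n\) with \(\|\beta-jp_n/q_n\|=\|q_n\beta\|/q_n\). Then
\(\beta=j\alpha+\epsilon\) modulo \(1\), with
\[
|\epsilon|\leq\frac{\|q_n\beta\|}{q_n}+\frac1{q_{n+1}}=O(1/N).
\]
Also \(\|N\alpha\|\leq\ell/q_{n+1}=O(1/q_n)\). Take \(\tau=D(N)/q_n\) in
Lemma~\ref{sawtooth}. By \eqref{eq:roth}, \(\log(1/\tau)\sim\log q_n\) and
\(N\tau=q_n^{o(1)}\). The cocycle identity gives
\begin{align*}
F^{(N)}(x+\beta)-F^{(N)}(x)
={}&\big(F^{(N)}(x+j\alpha+\epsilon)-F^{(N)}(x+j\alpha)\big)\\
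&+\big(F^{(j)}(x+N\alpha)-F^{(j)}(x)\big).
\end{align*}
Each bracket either vanishes or is a translate of the difference in
Lemma~\ref{sawtooth}, with \(m\leq N\), \(|\delta|=O(1/q_n)\) and
\(\eta:=m|\delta|=O(1)\). Its \(L^1\) norm is therefore
\[
O\Big(1+\eta\log^+\frac{N\tau}{\eta}\Big)=o(\log q_n).
\]
By the definition of \(F\), it follows that
\[
\frac{\Delta_N(x)}{A\log(1/\tau)}
-\big(\sigma^{(N)}(x)-\sigma^{(N)}(x+\beta)\big)\longrightarrow0
\quad\text{in }L^1 .
\]
The expression in parentheses lies in \(N\beta+\Z\) by \eqref{eq:saw}, so its
modulus is at least \(\|N\beta\|\). If \(N=q_n\), its modulus is at most
\(2\Var\sigma=4\) by the Denjoy--Koksma inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spread}]
Put \(b=1/(4L)\).

\smallskip
\noindent\textit{Case 1: for infinitely many \(n\) there is an integer
\(1\leq\ell\leq a_{n+1}\) with \(b\leq\ell\|q_n\beta\|<2b\).}
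Take \(N_i=i\ell q_n\). Then \(\|N_i\alpha\|\leq L/q_n\) and
\(N_L\leq Lq_{n+1}=q_n^{1+o(1)}\), so (1) holds with \(\gamma=1/2\) for large
\(n\). For \(i>j\), the function \(\Delta_{N_i}-\Delta_{N_j}\) is a translate of
\(\Delta_{N_{i-j}}\), and
\(\|N_{i-j}\beta\|=(i-j)\ell\|q_n\beta\|\geq b\). Lemma~\ref{far} gives (2).

\smallskip
\noindent\textit{Case 2: there are only finitely many such \(n\).}
Then, for all large \(n\),
\begin{equation}\label{eq:gap}
\|q_n\beta\|<2b\quad\Longrightarrow\quad a_{n+1}\|q_n\beta\|<b.
\end{equation}
Indeed, if \eqref{eq:gap} fails, the least \(\ell\) with
\(\ell\|q_n\beta\|\geq b\) is as in Case 1.

We claim that \(\max(\|q_{n-1}\beta\|,\|q_n\beta\|)\geq2b\) for all large \(n\).
Regard \(\beta\) as a real number, and write \(q_n\beta=k_n+\theta_n\) with
\(k_n\in\Z\) and \(|\theta_n|=\|q_n\beta\|\). Suppose that
\(|\theta_{n-1}|,|\theta_n|<2b\) for some large \(n\). By \eqref{eq:gap},
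\(|a_{n+1}\theta_n+\theta_{n-1}|<2b<1/2\). This number is congruent to
\(q_{n+1}\beta\) modulo \(1\), so it equals \(\theta_{n+1}\). By induction, the
sequence \((\theta_m)\) satisfies the recurrence of \((q_m)\) from this point
on, and hence so does \((k_m)\). Since \(p_nq_{n+1}-p_{n+1}q_n=\pm1\), there are
integers \(j,j'\) with \(k_m=jp_m+j'q_m\) for all large \(m\). Dividing by
\(q_m\) and passing to the limit gives \(\beta=j\alpha+j'\). This contradicts
\(\beta\notin\Z\alpha\) and proves the claim.

By the claim and \eqref{eq:roth}, we can choose arbitrarily large denominators
\(N_1<\dots<N_L\) of \(\alpha\) with
\[
\|N_i\beta\|\geq2b,\qquad
\frac6b\leq\frac{\log N_{i+1}}{\log N_i}\leq\frac7b .
\]
As \(\|N_i\alpha\|\leq1/N_1\), property (1) holds with \(\gamma=(b/7)^L\). By
Lemma~\ref{far}, we have \(bA\log N_i\leq|\Delta_{N_i}|\leq5A\log N_i\) for all
\(i\), outside a set of measure \(o(1)\). There, for \(i>j\),
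\[
|\Delta_{N_i}-\Delta_{N_j}|\geq bA\log N_i-5A\log N_j\geq A\log N_j ,
\]
which gives (2).
\end{proof}

\section{\textbf{General case of self-joining}}\label{sec:general}

Let \(\Omega\) be the set of pairs \(((x,s),(y,s'))\in X\times X\) with
\(y-x\in\Z\alpha\). These are the pairs of points on a common orbit of the flow.

\begin{PROP}\label{product}
If \(\rho\) is an ergodic self-joining with \(\rho(\Omega)=0\), then
\(\rho=\mu\otimes\mu\).
\end{PROP}

\begin{proof}
Let \(\phi,\psi\in\F\) satisfy \(|\phi|,|\psi|\leq1\) and
\(\int\psi\,d\mu=0\). By density, it suffices to show that
\(I=\int\phi(z)\psi(w)\,d\rho(z,w)\) vanishes. Apply Birkhoff's theorem to a
\(\rho\)-typical pair, and shift the origin of time. We obtain \(x,y\in\T\) and
\(r\in\R\) such that \(\beta=y-x\notin\Z\alpha\), both \(x\) and \(y\) satisfy
Lemma~\ref{typical}, and
\[
\lim_{M\to\infty}\frac1M\int_0^M\Phi(t)\,dt=I,
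\qquad\text{where }\Phi(t)=\phi[x,t]\,\psi[y,r+t].
\]
Fix \(L\geq2\), and take \(\gamma\) and the tuples \(N_1<\dots<N_L\) from
Proposition~\ref{spread}. All limits below are along this sequence. Put
\[
Q=N_L^2,\qquad B=\lfloor N_L^{\gamma/4}\rfloor,\qquad P=P(2Q)=N_L^{o(1)}.
\]
We shall average over \(Q\) orbit segments of length \(B\), and all the shifts
will be \(O(P)\). Write
\[
x_k=x+k\alpha,\qquad y_k=y+k\alpha,\qquad r_k=r+f^{(k)}(x)-f^{(k)}(y).
\]
Then \(r_k=O(P)\) for \(0\leq k\leq2Q\), and \(r_{k+N}=r_k+\Delta_N(x_k)\).

\smallskip
\noindent\textit{Step 1: cutting the orbit into segments.}
Using \eqref{eq:ident}, define
\[
U_k=\frac1B\int_0^B\Phi\big(f^{(k)}(x)+t\big)\,dt
=\frac1B\int_0^B\phi[x_k,t]\,\psi[y_k,r_k+t]\,dt .
\]
By Lemma~\ref{typical}, \(U_k=\frac1B\int_k^{k+B}\Phi(t)\,dt+O(P/B)\) for
\(0\leq k\leq2Q\). Since \(N_i+B=o(Q)\), we get for each \(i\)
\begin{equation}\label{eq:step1}
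\frac1Q\sum_{0\leq k<Q}U_{k+N_i}=\frac1Q\int_0^Q\Phi(t)\,dt+o(1)=I+o(1).
\end{equation}

\smallskip
\noindent\textit{Step 2: averaging over the return times.}
In \(U_{k+N_i}\), replace the base points \(x_k+N_i\alpha\) and
\(y_k+N_i\alpha\) by \(x_k\) and \(y_k\). The error is at most
\(\omega_\phi(x_k)+\omega_\psi(y_k)\), where \(\omega_\phi\) and \(\omega_\psi\)
are the functions of Lemma~\ref{variation} with \(H=2B\) and
\(\delta=N_i\alpha\). By that lemma and \eqref{eq:koksma}, the average error
over \(k<Q\) is
\[
O\big(B^3\|N_i\alpha\|+B^3D(Q)/Q\big)=o(1).
\]
After the replacement, the factor \(\phi[x_k,t]\) does not depend on \(i\).
Averaging \eqref{eq:step1} over \(i\) therefore gives
\[
I=\frac1Q\sum_{k<Q}\frac1B\int_0^B\phi[x_k,t]\,
\Big(\frac1L\sum_{i=1}^L\psi[y_k,r_{k+N_i}+t]\Big)dt+o(1).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step2}
I^2\leq\frac1{L^2}\sum_{i,j}\frac1Q\sum_{k<Q}\frac1B\int_0^B
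\psi[y_k,r_{k+N_i}+t]\,\psi[y_k,r_{k+N_j}+t]\,dt+o(1).
\end{equation}

\smallskip
\noindent\textit{Step 3: equidistribution along a segment.}
Let \(c\) be the correlation function \eqref{eq:corr} of \(\psi\). Given
\(u,u'=O(P)\), put
\[
h(\xi)=\int_0^{f(\xi)}\psi(\xi,s)\,\psi[\xi,s+u-u']\,ds .
\]
Then \(\int h\,d\lambda=c(u-u')\). Since \(\psi\) is Lipschitz with compact
support, Lemma~\ref{variation} gives \(\Var h=O(P^3)\). For \(k<Q\) we have
\(f^{(B)}(y_k)=B+O(P)\) by Lemma~\ref{typical}. Hence, by \eqref{eq:koksma},
\begin{align*}
\int_0^B\psi[y_k,u+t]\,\psi[y_k,u'+t]\,dt
&=\int_0^{f^{(B)}(y_k)}\psi[y_k,t+u-u']\,\psi[y_k,t]\,dt+O(P)\\
&=h^{(B)}(y_k)+O(P)\\
&=B\,c(u-u')+O\big(P^3D(B)\big).
\end{align*}
The error is \(o(B)\), uniformly in \(k\), \(u\) and \(u'\). So
\eqref{eq:step2} becomes
\begin{equation}\label{eq:step3}
I^2\leq\frac1{L^2}\sum_{i,j}\frac1Q\sum_{k<Q}
c\big(\Delta_{N_i}(x_k)-\Delta_{N_j}(x_k)\big)+o(1).
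\end{equation}

\smallskip
\noindent\textit{Step 4: mixing.}
Fix \(i\neq j\). Let \(v\) be the function \(c(\Delta_{N_i}-\Delta_{N_j})\) on
\(\T\), with \(f\) replaced by \(\min(f,\log^2(2Q))\) in the definition of
\(\Delta_N\). By Lemma~\ref{typical}, the truncation does not change the values
at \(x_k\) for \(k<Q\). By \eqref{eq:trunc}, it changes the function only on a
set of measure \(o(1)\). Propositions~\ref{mixing} and~\ref{spread} thus give
\(\int v\,d\lambda\to0\). Since \(c\) is Lipschitz,
\(\Var v=O(N_L\log^2Q)\). By \eqref{eq:koksma},
\[
\frac1Q\sum_{k<Q}v(x_k)=\int v\,d\lambda
+O\Big(\frac{D(Q)N_L\log^2Q}{Q}\Big)\longrightarrow0 .
\]
Only the terms with \(i=j\) survive in \eqref{eq:step3}, and so
\(I^2\leq c(0)/L\). As \(L\) is arbitrary, \(I=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let \(\rho\) be an ergodic 2-fold self-joining. The set \(\Omega\) is invariant,
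so it has measure \(0\) or \(1\). If \(\rho(\Omega)=0\), then
\(\rho=\mu\otimes\mu\) by Proposition~\ref{product}. Suppose that
\(\rho(\Omega)=1\). The flow has no periodic orbits, so each \((z,w)\in\Omega\)
determines a unique \(u\) with \(w=T_uz\). This \(u\) is a measurable invariant
function, hence constant almost everywhere, and \(\rho\) is off-diagonal. This
proves the 2-fold property. Propositions~\ref{mixing} and~\ref{ryzhikov} give
all orders.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The graph of an automorphism commuting with the flow carries an ergodic
self-joining that is not the product. So the automorphism is some \(T_u\).

Next, suppose that a factor contains a set \(Y\) with \(0<\mu(Y)<1\). The
relatively independent self-joining over this factor gives measure zero to
\(Y\times Y^c\), and so do almost all of its ergodic components. This excludes
the product measure. It also excludes the graph of \(T_u\) for \(u\neq0\), since
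\(T_u\) is mixing. The joining is therefore the diagonal measure, which means
that the factor is the whole system.
\end{proof}

\begin{thebibliography}{KLU20}

\bibitem[Arn91]{Ar} V.~I. Arnol'd, \emph{Topological and ergodic properties of
closed 1-forms with incommensurable periods}, Funct. Anal. Appl. \textbf{25}
(1991), 81--90.

\bibitem[BH60]{BH} J.~R. Blum and D.~L. Hanson, \emph{On the mean ergodic
theorem for subsequences}, Bull. Amer. Math. Soc. \textbf{66} (1960), 308--311.

\bibitem[FK16]{FK} B.~Fayad and A.~Kanigowski, \emph{Multiple mixing for a class
of conservative surface flows}, Invent. Math. \textbf{203} (2016), 555--614.

\bibitem[FL09]{FL} K.~Fr\k{a}czek and M.~Lema\'nczyk, \emph{Smooth singular
flows in dimension 2 with the minimal self-joining property}, Monatsh. Math.
\textbf{156} (2009), 11--45.

\bibitem[Fur67]{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory,
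minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory
\textbf{1} (1967), 1--49.

\bibitem[Her79]{He} M.~R. Herman, \emph{Sur la conjugaison diff\'erentiable des
diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES \textbf{49}
(1979), 5--233.

\bibitem[JRS80]{JRS} A.~del Junco, M.~Rahe and L.~Swanson, \emph{Chacon's
automorphism has minimal self joinings}, J. Analyse Math. \textbf{37} (1980),
276--284.

\bibitem[KLU20]{KLU} A.~Kanigowski, M.~Lema\'nczyk and C.~Ulcigrai, \emph{On
disjointness properties of some parabolic flows}, Invent. Math. \textbf{221}
(2020), 1--111.

\bibitem[Khi64]{Kh} A.~Ya. Khinchin, \emph{Continued Fractions}, University of
Chicago Press, 1964.

\bibitem[Kin88]{Ki} J.~L. King, \emph{Joining-rank and the structure of finite
rank mixing transformations}, J. Analyse Math. \textbf{51} (1988), 182--227.

\bibitem[Koc03]{Ko} A.~V. Kochergin, \emph{Nondegenerate fixed points and mixing
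in flows on a two-dimensional torus}, I, Sb. Math. \textbf{194} (2003),
1195--1224; II, Sb. Math. \textbf{195} (2004), 317--346.

\bibitem[KL91]{KL} C.~Kraaikamp and P.~Liardet, \emph{Good approximations and
continued fractions}, Proc. Amer. Math. Soc. \textbf{112} (1991), 303--309.

\bibitem[Rat83]{Ra} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of
products}, Ann. of Math. \textbf{118} (1983), 277--313.

\bibitem[Rud79]{Ru} D.~J. Rudolph, \emph{An example of a measure preserving map
with minimal self-joinings, and applications}, J. Analyse Math. \textbf{35}
(1979), 97--122.

\bibitem[Ryz93]{Ry1} V.~V. Ryzhikov, \emph{Mixing, rank, and minimal
self-joining of actions with an invariant measure}, Russian Acad. Sci. Sb. Math.
\textbf{75} (1993), 405--427.

\bibitem[Ryz97]{Ry2} V.~V. Ryzhikov, \emph{Around simple dynamical systems.
Induced joinings and multiple mixing}, J. Dynam. Control Systems \textbf{3}
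(1997), 111--127.

\bibitem[RT06]{RT} V.~V. Ryzhikov and J.-P. Thouvenot, \emph{Disjointness,
divisibility, and quasi-simplicity of measure-preserving actions}, Funct. Anal.
Appl. \textbf{40} (2006), 237--240.

\bibitem[SK92]{SK} Ya.~G. Sinai and K.~M. Khanin, \emph{Mixing for some classes
of special flows over rotations of the circle}, Funct. Anal. Appl. \textbf{26}
(1992), 155--169.

\bibitem[Zha25]{Zh} Y.~Zhai, \emph{Special flow systems with the minimal
self-joining property}, arXiv:2507.10962 (2025).

\end{thebibliography}
\end{document}
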